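\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\makeatletter \@addtoreset{equation}{section}\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}

\title{\bf QUANTUM MATRIX BALL: THE CAUCHY-SZEG\H{O} KERNEL AS A TRACE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Vaksman's q-analogue of the Cauchy-Szeg\H{o}
integral representation in the matrix ball. A reproducing kernel is found by
computing one trace in two ways, and is then summed in the basis of ordered
monomials. The argument uses neither the quantum group $SU_{n,n}$, nor the
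irreducible representations of the quantum $U_n$, nor Schur functions. It
also covers rectangular matrices.
\end{abstract}

\section{Introduction}

A holomorphic polynomial in the matrix ball
$\mathbb{U}=\{\mathbf{z}\in\Mat_n|\,\mathbf{zz}^*<I\}$ is recovered from its
values on the unitary matrices by integration against
$\det(1-\mathbf{z}\boldsymbol{\zeta}^*)^{-n}$ \cite{Hua}. L.~Vaksman
\cite[theorem 5.1]{V} extended this formula to the quantum matrix ball. He
shows that the integral on the Shilov boundary is invariant under a twisted
action of $U_q\mathfrak{sl}_{2n}$ and that the corresponding representation
in holomorphic polynomials is irreducible. He then applies the covariance of
the kernel, taken from \cite{SSV}.

The same paper announces a second proof, by the orthogonality relations for
the quantum $U_n$ and an identity of Milne for Schur functions. The approach
via Schur functions is developed by D.~Shklyarov and G.~Zhang \cite{SZ}. It
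requires splitting the polynomial algebra into simple modules, finding the
kernel of the projection onto each of them, and summing over partitions.

We show that no splitting is needed. The model is the fact that the delta
function of a finite group is the normalized character of its regular
representation. In section 3 a q-analogue of this fact, for the polynomials
of a given degree, is derived directly from the definition of an invariant
integral. In section 4 the character is computed in the monomial basis. Each
of the $n$ rows of the matrix contributes a factor, and section 5 identifies
these with the $n$ factors of Vaksman's kernel. The appendix verifies
directly that restriction to the boundary is well defined, and treats
rectangular matrices. We take only definitions from \cite{V,SSV}. The results
used without proof are the textbook facts (a) -- (d) of section 2.

Both of our tools are borrowed. Traces involving an integral and the square
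of the antipode go back to R.~Larson and D.~Radford \cite{L,LR}. Lemma
\ref{mm} is a case of the quantum MacMahon theorem of S.~Garoufalidis,
T.~L\^e and D.~Zeilberger \cite{GLZ}. We prove it by the Koszul complex
argument of P.~H.~Hai and M.~Lorenz \cite{HL}, writing out a contracting
homotopy of the usual kind in place of the theory of Koszul algebras. Our
contribution is the observation that these tools together yield the
Cauchy-Szeg\H{o} formula.

Throughout, $0<q<1$, and an algebra means a complex algebra with unit.

\section{Quantum matrices and the Shilov boundary}

The algebra $P=\mathbb{C}[\Mat_n]_q$ has generators $z_a^\alpha$, where
$\alpha=1,\ldots,n$ labels the rows and $a=1,\ldots,n$ the columns, and
relations
\begin{equation}\label{rel}
\begin{aligned}
z_a^\alpha z_b^\beta&=qz_b^\beta z_a^\alpha &&
\text{if } a=b,\ \alpha<\beta\ \text{ or }\ a<b,\ \alpha=\beta,\\
z_a^\alpha z_b^\beta&=z_b^\beta z_a^\alpha && \text{if } a>b,\ \alpha<\beta,\\
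z_a^\alpha z_b^\beta&=z_b^\beta z_a^\alpha+(q-q^{-1})z_a^\beta z_b^\alpha &&
\text{if } a<b,\ \alpha<\beta.
\end{aligned}
\end{equation}
Let $P_d$ be its component of degree $d$. Multiplying rows or columns by
non-zero numbers gives automorphisms of $P$. The quantum minor with rows
$I=\{\alpha_1<\ldots<\alpha_k\}$ and columns $J=\{a_1<\ldots<a_k\}$ is
$$
z_J^I=\sum_{s\in S_k}(-q)^{l(s)}z_{a_1}^{\alpha_{s(1)}}\cdots
z_{a_k}^{\alpha_{s(k)}},\qquad z_\varnothing^\varnothing=1,
$$
where $l$ counts inversions. The minor of order $n$ is the central element
$\det_q\mathbf{z}$, and inverting it gives the algebra
$\mathbb{C}[GL_n]_q\supset P$. We need the following standard facts (see
\cite[chapters 9 and 11]{KS}, \cite{NYM,PW}).

\medskip

(a) The ordered monomials, in which the generators appear in the order
$z_1^1,\ldots,z_n^1,z_1^2,\ldots,z_n^2,\ldots,z_n^n$, form a basis of $P$.

\smallskip

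(b) Minors are q-alternating: for $J$ as above and any sequence
$\beta=(\beta_1,\ldots,\beta_k)$,
\begin{equation}\label{alt}
\sum_{s\in S_k}(-q)^{l(s)}z_{a_{s(1)}}^{\beta_1}\cdots z_{a_{s(k)}}^{\beta_k}=
\begin{cases}
(-q)^{l(\beta)}z_J^{\{\beta_1,\ldots,\beta_k\}}&\text{if the $\beta_i$ are
distinct},\\ 0&\text{otherwise}.
\end{cases}
\end{equation}

(c) $\mathbb{C}[GL_n]_q$ is a Hopf algebra with
$\Delta(z_a^\alpha)=\sum_jz_j^\alpha\otimes z_a^j$,
$\varepsilon(z_a^\alpha)=\delta_{a\alpha}$, and
\begin{equation}\label{S}
S(z_\alpha^a)=(-q)^{a-\alpha}(\det\nolimits_q\mathbf{z})^{-1}
z_{\widehat{a}}^{\widehat{\alpha}},\qquad
S^2(z_a^\alpha)=q^{2(\alpha-a)}z_a^\alpha,
\end{equation}
where $\widehat{a}=\{1,\ldots,n\}\setminus\{a\}$. In particular, $S$ is
invertible. The formula $(z_a^\alpha)^\star=S(z_\alpha^a)$ defines an
involution, that of the quantum group $U_n$.

\smallskip

(d) The quantum $U_n$ has a unique normalized invariant integral, that is, a
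linear functional $\nu$ on $\mathbb{C}[GL_n]_q$ with
\begin{equation}\label{haar}
\nu(1)=1,\qquad(\nu\otimes\id)\Delta(f)=(\id\otimes\nu)\Delta(f)=\nu(f)1.
\end{equation}

\medskip

We now recall the definitions of \cite{V}. Let $\iota$ be the automorphism
$z_a^\alpha\mapsto q^{\alpha-n}z_a^\alpha$. The algebra
$\Pol(S(\mathbb{U}))_q$ of polynomials on the Shilov boundary is
$\mathbb{C}[GL_n]_q$ with the involution $*=\iota^{-1}\star\iota$. The
integral over the boundary is the functional $\nu\iota$. Since
$\iota=(\varepsilon\iota\otimes\id)\Delta$, it equals $\nu$ by (\ref{haar}).

Put $\lambda_\alpha=q^{2(\alpha-n)}$ and $\lambda_I=\prod_{\alpha\in
I}\lambda_\alpha$. By (\ref{S}), $\iota^{-1}$ multiplies $S(z_\alpha^a)$ by
$q^{\alpha-n}$, so
\begin{equation}\label{star}
(z_a^\alpha)^*=\lambda_\alpha S(z_\alpha^a).
\end{equation}
Both $*$ and $S$ reverse products. Hence (\ref{alt}) gives the two formulae
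\begin{equation}\label{minors}
(z_J^I)^*=\lambda_IS(z_I^J),\qquad
\Delta(z_J^I)=\sum_{|L|=|I|}z_L^I\otimes z_J^L.
\end{equation}

The $*$-algebra $\Pol(\Mat_n)_q$ is generated by the $z_a^\alpha$, subject to
(\ref{rel}) and to a rule (\ref{cross}) for moving $(z_b^\beta)^*$ past
$z_a^\alpha$. Restriction to the boundary is the $*$-homomorphism
$$
\psi:\Pol(\Mat_n)_q\to\Pol(S(\mathbb{U}))_q,\qquad z_a^\alpha\mapsto
z_a^\alpha.
$$
The form of the rule matters only for the existence of $\psi$, which is
checked in the appendix.

\section{A trace formula for the invariant integral}

Let $\{e_i\}$ be the ordered monomials of degree $d$. They are eigenvectors
of $S^{-2}$, and $\Delta(P_d)\subset P_d\otimes P_d$. Define numbers $\mu_i$
and elements $v_{ij},c_d\in P_d$ by
\begin{equation}\label{cd}
S^{-2}(e_i)=\mu_ie_i,\qquad\Delta(e_j)=\sum_ie_i\otimes v_{ij},\qquad
c_d=\sum_i\mu_iv_{ii}.
\end{equation}
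Thus $c_d$ is the character of the right regular comodule $P_d$, twisted by
$S^{-2}$. We write $\Delta(g)=g_{(1)}\otimes g_{(2)}$, with summation
understood, and set
\begin{equation}\label{T1}
T_f(g)=g_{(1)}\,\nu\bigl(S(g_{(2)})f\bigr),\qquad f,g\in P.
\end{equation}

\begin{proposition}\label{trace}
For every $f\in P$, the element $T_f(c_d)$ is the component of $f$ of degree
$d$.
\end{proposition}

{\bf Proof.} Apply the identity $\nu(y)1=y_{(2)}\nu(y_{(1)})$ to
$y=S(g_{(2)})f$ in (\ref{T1}):
\begin{equation}\label{T2}
T_f(g)=g_{(1)}S(g_{(2)})f_{(2)}\,\nu\bigl(S(g_{(3)})f_{(1)}\bigr)
=\nu\bigl(S(g)f_{(1)}\bigr)f_{(2)}.
\end{equation}
We may assume that $f\in P_k$. Then $T_f(c_d)$ lies in $P_d$ by (\ref{T1})
and in $P_k$ by (\ref{T2}), so it vanishes if $k\ne d$.

Let $f\in P_d$, and consider the trace of $S^{-2}T_f$ on $P_d$. By
(\ref{T1}), this operator has the matrix entries $\mu_i\nu(S(v_{ij})f)$. By
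(\ref{T2}), it is the sum of the operators
$g\mapsto\nu(S(g)f_{(1)})S^{-2}(f_{(2)})$ of rank at most one. Therefore
$$
\nu\bigl(S(c_d)f\bigr)=\tr(S^{-2}T_f)
=\nu\bigl(S^{-1}(f_{(2)})f_{(1)}\bigr)=\varepsilon(f).
$$
This holds for all elements of $P_d$, in particular for the $f_{(1)}$. Now
(\ref{T2}) gives $T_f(c_d)=\varepsilon(f_{(1)})f_{(2)}=f$. \hfill$\square$

\section{On the character of the polynomial algebra}

For a finite dimensional right $P$-comodule $W$ with a basis $\{w_i\}$ and
coaction $w_j\mapsto\sum_iw_i\otimes u_{ij}$, put $\ch W=\sum_iu_{ii}\in P$.
It is immediate that $\ch(W\otimes W')=\ch W\cdot\ch W'$.

Begin with a single row. Let $X=\bigoplus_lX_l$ be the graded algebra with
generators $x_1,\ldots,x_n$ and relations $x_ax_b=qx_bx_a$, $a<b$. By (a),
the map $x_a\mapsto z_a^\alpha$ identifies $X$ with the subalgebra generated
by row $\alpha$. Then $\Delta$ restricts to a multiplicative coaction
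$$X\to X\otimes P,\qquad x_a\mapsto\sum_bx_b\otimes z_a^b,$$
which does not depend on $\alpha$. Introduce two elements of $P[[t]]$:
$$
H(t)=\sum_{l\ge0}t^l\ch X_l,\qquad
D(t)=\sum_{J\subset\{1,\ldots,n\}}(-t)^{|J|}z_J^J.
$$

\begin{lemma}[\cite{GLZ,HL}]\label{mm}
$H(t)=D(t)^{-1}$.
\end{lemma}

{\bf Proof.} For $J=\{a_1<\ldots<a_k\}$ put
$$
w_J=\sum_{s\in S_k}(-q)^{l(s)}x_{a_{s(1)}}\otimes\cdots\otimes
x_{a_{s(k)}}\in X_1^{\otimes k},\qquad w_\varnothing=1.
$$
By (\ref{alt}), the coaction sends $w_J$ to $\sum_Iw_I\otimes z_J^I$. So these
vectors form a basis of a subcomodule $\Lambda_k$ with
$\ch\Lambda_k=\sum_{|J|=k}z_J^J$. To get $D(t)H(t)=1$ we must show that
\begin{equation}\label{euler}
\sum_{k=0}^d(-1)^k\ch(\Lambda_k\otimes X_{d-k})=0,\qquad d>0.
\end{equation}
Let $K_d=\bigoplus_k\Lambda_k\otimes X_{d-k}$. Multiplying the last tensor
factor of $w_J$ into $X$ is a morphism of comodules $\partial:K_d\to K_d$,
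$$
\partial(w_J\otimes p)=\sum_{a\in J}(-q)^{|\{b\in J:\,b>a\}|}\,
w_{J\setminus\{a\}}\otimes x_ap.
$$
For $1\le r\le n$, $J\subset\{1,\ldots,r-1\}$, and an ordered monomial $p$ in
$x_1,\ldots,x_r$, set
$$
A_r(w_J\otimes p)=w_{J\cup\{r\}}\otimes p,\qquad
B_r(w_J\otimes p)=w_J\otimes x_rp,
$$
and extend $A_r$, $B_r$ linearly. The vectors on the right hand sides
together form a basis of $\bigoplus_{d>0}K_d$: here $r$ is the largest index
that occurs, and it either occurs in the first factor or does not. The
formula for $\partial$ and the relations $x_ax_r=qx_rx_a$, $a<r$, give
$$\partial A_r=B_r-qA_r\partial,\qquad\partial B_r=qB_r\partial.$$
Hence the linear operator $\sigma$ defined by $\sigma A_r=0$, $\sigma
B_r=A_r$ satisfies $\partial\sigma+\sigma\partial=\id$ on $K_d$, $d>0$.

Take a linear functional $\varphi$ on $P$. Let $\Phi$ act on
$\Lambda_k\otimes X_{d-k}$ as the coaction followed by
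$(-1)^k\id\otimes\varphi$. Since $\partial$ is a morphism and lowers $k$ by
one, $\Phi\partial=-\partial\Phi$. So on $K_d$
$$
\tr\Phi=\tr(\Phi\partial\sigma)+\tr(\Phi\sigma\partial)
=\tr\bigl((\Phi\partial+\partial\Phi)\sigma\bigr)=0.
$$
But $\tr\Phi$ is the value of $\varphi$ on the left hand side of
(\ref{euler}), and $\varphi$ is arbitrary. \hfill$\square$

\medskip

Now put the rows together. Let $\theta$ be the automorphism
$z_a^\alpha\mapsto\lambda_az_a^\alpha$ of $P$, and
$$E(t)=\theta(D(t))=\sum_I(-t)^{|I|}\lambda_Iz_I^I.$$

\begin{proposition}\label{prod}
$\displaystyle\sum_{d\ge0}c_dt^d=E(q^{2(n-1)}t)^{-1}\cdots
E(q^2t)^{-1}E(t)^{-1}$.
\end{proposition}

{\bf Proof.} For an ordered monomial $p\in X$, let $G(p)\in P$ be the
corresponding diagonal entry of the coaction, so that
$H(t)=\sum_pt^{\deg p}G(p)$. The ordered monomials of $P$ are the products
$e_i=p_1\cdots p_n$, where $p_\alpha$ is an arbitrary ordered monomial in row
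$\alpha$. The first tensor factors of $\Delta(p_\alpha)$ stay in row
$\alpha$, so $v_{ii}=G(p_1)\cdots G(p_n)$.

By (\ref{S}), $S^{-2}(z_a^\alpha)=q^{2(n-\alpha)}\theta(z_a^\alpha)$. Every
term of $G(p_\alpha)$ has the same column indices as $p_\alpha$, so $\theta$
multiplies $p_\alpha$ and $G(p_\alpha)$ by the same number. Thus
$$
\mu_iv_{ii}=\prod_{\alpha=1}^nq^{2(n-\alpha)\deg
p_\alpha}\,\theta(G(p_\alpha)),
$$
with $\alpha$ increasing from left to right. Summation over $p_1,\ldots,p_n$
gives
$$
\sum_dc_dt^d=\theta\bigl(H(q^{2(n-1)}t)\cdots H(q^2t)H(t)\bigr),
$$
and lemma \ref{mm} finishes the proof. \hfill$\square$

\section{The Cauchy-Szeg\H{o} formula}

Let $P^{\mathrm{op}}$ be $P$ with the opposite multiplication, and let
$\overline{P}\subset\Pol(\Mat_n)_q$ be the subalgebra generated by the
$(z_a^\alpha)^*$. The Cauchy-Szeg\H{o} kernel of \cite{V} is the formal series
\begin{equation}\label{C}
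C_q=\prod_{j=0}^{n-1}\Bigl(1+\sum_{k=1}^n(-q^{2j})^k\chi_k\Bigr)^{-1},\qquad
\chi_k=\sum_{|I|=|J|=k}z_J^I\otimes(z_J^I)^*\in
P^{\mathrm{op}}\otimes\overline{P}.
\end{equation}
We take the factors with $j$ increasing from left to right. (They commute
\cite{SSV}, but this will not be needed.) Write $C_q=\sum_dC_q^{(d)}$, where
$C_q^{(d)}$ has degree $d$ in each tensor factor. The integral below means
\begin{equation}\label{int}
\sum_{d\ge0}(\id\otimes\nu\psi)\bigl(C_q^{(d)}\cdot(1\otimes f)\bigr),
\end{equation}
and the proof will show that only finitely many terms are non-zero.

\begin{theorem}[Vaksman]\label{main}
Every $f\in\mathbb{C}[\Mat_n]_q$ satisfies
$$
f(\mathbf{z})=\int\limits_{S(\mathbb{U})_q}
C_q(\mathbf{z},\boldsymbol{\zeta}^*)f(\boldsymbol{\zeta})\,
d\nu(\boldsymbol{\zeta}).
$$
\end{theorem}

{\bf Proof.} The map
$$
\kappa:P\to P^{\mathrm{op}}\otimes\mathbb{C}[GL_n]_q,\qquad
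\kappa(g)=g_{(1)}\otimes S(g_{(2)}),
$$
is an antihomomorphism of algebras, since products are reversed in both
tensor factors. By (\ref{minors}),
$$
\kappa(E(t))=\sum_{|I|=|J|}(-t)^{|I|}z_J^I\otimes\lambda_IS(z_I^J)
=(\id\otimes\psi)\Bigl(1+\sum_{k=1}^n(-t)^k\chi_k\Bigr).
$$
Apply $\kappa$ to the identity of proposition \ref{prod} and compare the
coefficients of $t^d$. This gives $\kappa(c_d)=(\id\otimes\psi)C_q^{(d)}$. So
the $d$-th term of (\ref{int}) is $T_f(c_d)$, which by proposition
\ref{trace} is the component of $f$ of degree $d$. \hfill$\square$

\medskip

{\sc Remark.} The proof explains the shape of (\ref{C}). The factor with
index $j$ comes from the character of row $n-j$, and the shift $q^{2j}$ is
the weight that $S^{-2}$ assigns to this row.

\section{Appendix. The restriction homomorphism and rectangular matrices}

The remaining defining relation of $\Pol(\Mat_n)_q$ is
\begin{equation}\label{cross}
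(z_b^\beta)^*z_a^\alpha=q^2\sum_{a',b',\alpha',\beta'}R_{ba}^{b'a'}
R_{\beta\alpha}^{\beta'\alpha'}z_{a'}^{\alpha'}(z_{b'}^{\beta'})^*
+(1-q^2)\delta_{ab}\delta_{\alpha\beta}.
\end{equation}
Here $R_{ij}^{ij}=q^{-1}$ for $i\ne j$, $R_{ii}^{ii}=1$,
$R_{ii}^{ll}=1-q^{-2}$ for $l>i$, and all other entries of $R$ vanish. The
next statement is \cite[theorem 2.2]{V}, obtained there by means of quantum
Pl\"ucker coordinates. A direct computation suffices.

\begin{proposition}
The relation (\ref{cross}) holds in $\Pol(S(\mathbb{U}))_q$. Hence the
$*$-homomorphism $\psi$ exists.
\end{proposition}

{\bf Proof.} Inserting the entries of $R$, one sees that (\ref{rel}) can be
written in the usual R-matrix form
$$
\sum_{\alpha,\gamma}R_{\beta\alpha}^{\gamma\alpha'}z_a^\alpha z_{b'}^\gamma
=\sum_{c,a'}R_{ca}^{b'a'}z_c^\beta z_{a'}^{\alpha'}.
$$
Multiply by $S(z_\beta^b)$ on the left and by $S(z_{\beta'}^{b'})$ on the
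right, and sum over $\beta$ and $b'$. With $a,b$ fixed and
$Y_{\beta\alpha}=S(z_\beta^b)z_a^\alpha$, the result is
$$
\sum_{\alpha,\beta}R_{\beta\alpha}^{\beta'\alpha'}Y_{\beta\alpha}
=\sum_{a',b'}R_{ba}^{b'a'}z_{a'}^{\alpha'}S(z_{\beta'}^{b'}).
$$
Also $\sum_\gamma Y_{\gamma\gamma}=\delta_{ab}$. In view of (\ref{star}), the
relation (\ref{cross}) therefore reads
$$
\lambda_\beta Y_{\beta\alpha}=q^2\sum_{\alpha',\beta',\alpha'',\beta''}
\lambda_{\beta'}R_{\beta\alpha}^{\beta'\alpha'}
R_{\beta''\alpha''}^{\beta'\alpha'}Y_{\beta''\alpha''}
+(1-q^2)\delta_{\alpha\beta}\sum_\gamma Y_{\gamma\gamma}.
$$
For $\alpha\ne\beta$ the right hand side has the single term
$\lambda_\beta Y_{\beta\alpha}$. For $\alpha=\beta$ it is a combination of the
$Y_{\gamma\gamma}$. Put $k=\max(\alpha,\gamma)$. Since
$(q^{-2}-1)\sum_{l>k}\lambda_l=\lambda_k-1$, the coefficient of
$Y_{\gamma\gamma}$ is
$$
q^2\lambda_kR_{\alpha\alpha}^{kk}R_{\gamma\gamma}^{kk}
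+q^2(q^{-2}-1)^2\sum_{l>k}\lambda_l+1-q^2
=\lambda_k\bigl(q^2R_{\alpha\alpha}^{kk}R_{\gamma\gamma}^{kk}+1-q^2\bigr).
$$
This equals $\lambda_\alpha$ for $\gamma=\alpha$ and $0$ otherwise.
\hfill$\square$

\medskip

Finally, let $m<n$, and let $\mathbb{U}'$ be the ball of $m\times n$
matrices. As in \cite[section 6]{V}, the algebra $\mathbb{C}[\Mat_{m,n}]_q$
and the $*$-algebra $\Pol(\Mat_{m,n})_q$ are generated by the rows
$\alpha>n-m$. The algebra $\Pol(S(\mathbb{U}'))_q$ is the quotient of the
latter by the relations
$$
\sum_{j=1}^nq^{2n-\alpha-\beta}z_j^\alpha(z_j^\beta)^*=\delta_{\alpha\beta},
\qquad\alpha,\beta>n-m.
$$
These hold in $\Pol(S(\mathbb{U}))_q$ by (\ref{star}) and the antipode axiom.
So $\nu\psi$ descends to $\Pol(S(\mathbb{U}'))_q$, and this is by definition
the integral over $S(\mathbb{U}')_q$. The kernel $C_q'$ is given by (\ref{C})
with $I$ restricted to subsets of $\{n-m+1,\ldots,n\}$.

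\begin{proposition}
Every $f\in\mathbb{C}[\Mat_{m,n}]_q$ satisfies
$$
f(\mathbf{z})=\int\limits_{S(\mathbb{U}')_q}
C_q'(\mathbf{z},\boldsymbol{\zeta}^*)f(\boldsymbol{\zeta})\,
d\nu(\boldsymbol{\zeta}).
$$
\end{proposition}

{\bf Proof.} In each relation (\ref{rel}) all terms involve the same rows.
Hence $P$ has an endomorphism $\pi$ which sends the rows $\alpha\le n-m$ to
zero and fixes the others. We have $\pi(f)=f$ and $(\pi\otimes\id)C_q=C_q'$.
Apply $\pi$ to both sides of the formula in theorem \ref{main}.
\hfill$\square$

\end{document}
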